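\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\I}{\mathbf{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip}
\newtheorem{thm}{Theorem}

\title[Regularization on Wiener chaoses]{Regularization on Wiener chaoses by comparison of two scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ belong to the third Wiener chaos and have unit variance. Poly proved that, for each $\theta<3/4$, the squared norm of the Malliavin derivative of $F$ has a finite moment of order $-\theta$ once the fourth cumulant $\kappa_4(F)$ is small enough. We give a short elementary proof, which works for every $\theta$ and yields explicit constants. The Cauchy--Schwarz inequality replaces the derivative by a bilinear function of two independent Gaussian vectors. Mehler's formula then shows that halving the radius of a small ball multiplies the probability that this function lies in it by at most $4\sqrt{\kappa_4(F)}$.

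\smallskip

The same argument applies to a chaos of any order, without induction on the order. It proves the scalar negative moment theorem of Herry, Malicet and Poly, with a threshold on $\kappa_4(F)$ that decreases only polynomially in the order of the moment.
\end{abstract}

\maketitle

\section{The case of double Wiener integrals}

We write $\LL$ for the Ornstein--Uhlenbeck generator, so that $\Ker(\LL+d\,\I)$ is the Wiener chaos of order $d$, and $\Gamma[F,F]=\|DF\|^2$ for the squared norm of the Malliavin derivative. If $F=f(X)$, with $f$ a polynomial and $X$ a standard Gaussian vector, then $\Gamma[F,F]=|\nabla f(X)|^2$. For a centered $F$ of variance one, $\kappa_4(F)=\E(F^4)-3$. Background can be found in \cite{Janson,NP}.

The question studied by Poly \cite{Poly} is whether a small $\kappa_4(F)$ forces $\Gamma[F,F]$ to have negative moments, and hence the law of $F$ to be regular. In order two the answer comes from counting eigenvalues. We record this easy case for comparison; it is not used later.

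\begin{thm}\label{second}
Let $F\in\Ker(\LL+2\I)$ have variance one and let $n\ge1$ be an integer. If $\kappa_4(F)<12/n$, then $\E(\Gamma[F,F]^{-\theta})<\infty$ for $0<\theta<(n+1)/2$.
\end{thm}

This contains \cite[Theorem 1]{Poly}, where the threshold is $24/(2^n(n+1)!)$ and $\theta<n/2$.

\begin{proof}
Diagonalize $F=\sum_k\alpha_k(G_k^2-1)$, with independent standard Gaussians $G_k$ and $|\alpha_1|\ge|\alpha_2|\ge\cdots$. Then $\sum_k\alpha_k^2=1/2$ and $\kappa_4(F)=48\sum_k\alpha_k^4$. If $\alpha_{n+1}$ were zero, Cauchy--Schwarz would give $\kappa_4(F)\ge12/n$. So $\Gamma[F,F]=4\sum_k\alpha_k^2G_k^2$ dominates a positive multiple of a chi-square variable with $n+1$ degrees of freedom.
\end{proof}

\section{The case of triple Wiener integrals}

In order three no diagonalization is available. The main result of \cite{Poly}, Theorem 3 there, says that for every $\theta<3/4$ there is $\delta>0$ such that $\Gamma[F,F]^{-\theta}$ is integrable whenever $F\in\Ker(\LL+3\I)$ has variance one and $\kappa_4(F)<\delta$. We prove the following stronger statement.

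\begin{thm}\label{third}
Let $F\in\Ker(\LL+3\I)$ have variance one and let $p>0$. If $\kappa_4(F)<2^{-16p-4}$, then
\begin{equation}\label{smallball}
\PP\left(\Gamma[F,F]\le\epsilon\right)\le(6\epsilon)^p\qquad\text{for all }\epsilon>0.
\end{equation}
Consequently, $\E(\Gamma[F,F]^{-\theta})\le6^\theta\,p/(p-\theta)$ for $0<\theta<p$.
\end{thm}

The choice $p=3/4$ gives Poly's theorem, with $\delta=2^{-16}$ for all $\theta<3/4$ at once (the case $\theta\le0$ being trivial).

The proof in \cite{Poly} studies the spectrum of a Gaussian matrix. It uses Lata{\l}a's moment estimates, the Malliavin--Stein bound, a compactness argument, the Newton--Girard formulas and the Carbery--Wright inequality. Herry, Malicet and Poly \cite[Theorem 3]{HMP} later reached every exponent in every chaos, without explicit constants. They argue by induction on the order. Negative moments are related to spectral quantities of the Malliavin Hessian, the Hessian is compressed by an independent Gaussian matrix, and the induction hypothesis is extended to vectors by discretizing a sphere. We know of no other proof, and recent work such as \cite{CCL} takes \cite{HMP} as an input.

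The qualitative content of Theorem \ref{third} is thus known, and our contribution is the proof. It uses none of the tools just listed: apart from a routine approximation, it needs only the formulas of Wick and Mehler. Step 1 is the decoupling argument of Costello, Tao and Vu \cite{CTV}, a relative of Weyl differencing and of G\"otze's symmetrization \cite{Gotze}. Step 2 is a fourth moment computation of the kind introduced by Nualart and Peccati \cite{NuPe}. The heart of the proof is inequality \eqref{twoscales} of Step 3, which we have not met elsewhere. It was suggested by two ideas from the arithmetic of multilinear maps: lower order terms cannot increase the bias of a multilinear form \cite[Lemma 2.1]{Lovett}, and numbers of zeros at different scales can be compared (see for instance \cite[Lemma 5.1]{BL}).

\begin{proof}\leavevmode

\step{Step 0: notation}

Until the last step we assume that $F$ is a function of a standard Gaussian vector $X\in\R^N$. Then
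\[
F=\frac1{\sqrt6}\sum_{i,j,k}a_{ijk}\left(X_iX_jX_k-\delta_{ij}X_k-\delta_{ik}X_j-\delta_{jk}X_i\right),
\]
where $a$ is symmetric and $\sum a_{ijk}^2=\E(F^2)=1$. Define a symmetric bilinear map $B:\R^N\times\R^N\to\R^N$ and a vector $b\in\R^N$ by
\[
B(x,y)_k=\sum_{i,j}a_{ijk}x_iy_j,\qquad b_k=\sum_ia_{iik}.
\]
Differentiating $F$, we find
\[
\Gamma[F,F]=\tfrac32|V(X)|^2,\qquad\text{where }V(x)=B(x,x)-b.
\]
For independent standard Gaussian vectors $U,U'\in\R^N$, put
\[
Q=|B(U,U')|^2,\qquad g(\epsilon)=\PP(Q\le\epsilon).
\]
Note that $\E(Q)=\sum a_{ijk}^2=1$.

\step{Step 1: replacing $\Gamma[F,F]$ by $Q$}

We claim that
\begin{equation}\label{decoupling}
\PP\left(\Gamma[F,F]\le\epsilon\right)^4\le g(3\epsilon).
\end{equation}
Let $Y_0,Y_1,Z_0,Z_1$ be independent copies of $X$, and let $\phi(y,z)$ be the indicator of the condition $|V((y+z)/\sqrt2)|\le\sqrt{2\epsilon/3}$. Conditioning first on $(Z_0,Z_1)$ and then on $Y_0$, two applications of Cauchy--Schwarz give
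\[
\E\prod_{i,j\in\{0,1\}}\phi(Y_i,Z_j)
\ge\big(\E\,\phi(Y_0,Z_0)\phi(Y_0,Z_1)\big)^2
\ge\big(\E\,\phi(Y_0,Z_0)\big)^4 .
\]
The right-hand side is $\PP(\Gamma[F,F]\le\epsilon)^4$. By bilinearity,
\[
\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,V\Big(\frac{Y_i+Z_j}{\sqrt2}\Big)=B(Y_0-Y_1,Z_0-Z_1),
\]
and this vector has the law of $2B(U,U')$. When the four indicators equal one, its norm is at most $4\sqrt{2\epsilon/3}$. The expectation of their product is therefore at most $g(8\epsilon/3)$, which proves \eqref{decoupling}.

\step{Step 2: bounding the variance of $Q$}

We claim that
\begin{equation}\label{variance}
\Var(Q)\le\tfrac14\kappa_4(F).
\end{equation}
Set $K_{ijkl}=\sum_ra_{ijr}a_{klr}$, and
\[
c=\sum_{i,j,k,l}K_{ijkl}^2,\qquad\tau=\sum_{i,j,k,l}K_{ijkl}K_{ikjl}.
\]
By Cauchy--Schwarz, $|\tau|\le c$.

By Wick's formula \cite[Chapters 1 and 3]{Janson}, $36\,\E(F^4)$ is a sum over all pairings of the twelve indices of four copies of $a$ in which no two indices of the same copy are paired. Each pairing contributes the product of the four copies, with paired indices identified and summed. A pairing defines a $3$-regular loopless multigraph on the four copies, and a multigraph with edge multiplicities $(n_e)$ comes from $6^4/\prod_en_e!$ pairings. There are three shapes:
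\[
\begin{array}{l|c|c|c}
\text{shape}&\text{graphs}&\text{pairings per graph}&\text{contribution}\\\hline
\text{two triple edges}&3&36&1\\
\text{two double and two simple edges}&6&324&c\\
\text{complete graph}&1&1296&\tau
\end{array}
\]
Hence $\kappa_4(F)=54c+36\tau$.

In $\E(Q^2)$, the last indices of the four copies are already paired, along one of the three perfect matchings of four points. Wick's formula chooses one more matching for $U$ and one for $U'$. Among the nine choices, the three matchings are all equal once, take exactly two values six times, and are all distinct twice. These cases give the three shapes above, so $\E(Q^2)=1+6c+2\tau$. Thus $\kappa_4(F)-4\Var(Q)=30c+28\tau\ge0$.

\step{Step 3: comparing two scales}

We claim that
\begin{equation}\label{twoscales}
g(\epsilon)\le8\sqrt{\Var(Q)}\;g(4\epsilon)\qquad\text{for }0<\epsilon\le\tfrac12 .
\end{equation}
Realize $W=(U,U')$ as $(S+T)/\sqrt2$, where $S=(S_1,S_2)$ and $T=(T_1,T_2)$ are independent standard Gaussian vectors of $\R^N\times\R^N$. We make two observations.

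First, if $G$ is a centered Gaussian vector and $v$ is deterministic, then $\PP(|v+G|\le r)\le\PP(|G|\le r)$. This is the simplest case of Anderson's inequality \cite{Anderson}: in a suitable orthonormal basis the coordinates $G_i$ are independent, and each $|v_i+G_i|$ stochastically dominates $|G_i|$. Now $4Q=|B(S_1+T_1,S_2+T_2)|^2$, and $B$ is linear in each argument. Applying the inequality conditionally on $(S,T_2)$ removes $S_1$. Applying it again conditionally on $(S,T_1)$ removes $S_2$. Therefore
\begin{equation}\label{shift}
\PP(Q\le\epsilon\mid S)\le\PP\left(|B(T_1,T_2)|^2\le4\epsilon\right)=g(4\epsilon).
\end{equation}

Second, $1-Q$ is a centered polynomial of degree four in $W$. Write $1-Q=\sum_{k=1}^4h_k(W)$, with $h_k(W)$ in the chaos of order $k$. The standard Gaussian vectors $S$ and $W$ have correlation $1/\sqrt2$, so Mehler's formula reads $\E(h_k(S)\mid W)=2^{-k/2}h_k(W)$. The polynomial $H=\sum_{k=1}^42^{k/2}h_k$ thus satisfies
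\begin{equation}\label{mehler}
\E(H(S)\mid W)=1-Q,\qquad\E\left(H(S)^2\right)\le16\Var(Q),
\end{equation}
the bound coming from the orthogonality of the chaoses.

For $\epsilon\le1/2$, we combine \eqref{mehler} and \eqref{shift}:
\begin{align*}
\tfrac12\,g(\epsilon)&\le\E\left((1-Q)\mathbf 1_{\{Q\le\epsilon\}}\right)
=\E\left(H(S)\mathbf 1_{\{Q\le\epsilon\}}\right)\\
&=\E\big(H(S)\,\PP(Q\le\epsilon\mid S)\big)
\le4\sqrt{\Var(Q)}\;g(4\epsilon).
\end{align*}
This is \eqref{twoscales}.

\step{Step 4: iterating}

By \eqref{variance} and the hypothesis, $8\sqrt{\Var(Q)}\le4\sqrt{\kappa_4(F)}\le4^{-4p}$. Given $\epsilon>0$, let $k\ge0$ be the least integer with $4^k\epsilon>1/2$. Applying \eqref{twoscales} $k$ times and using $g\le1$, we get
\[
g(\epsilon)\le4^{-4pk}\le(2\epsilon)^{4p}.
\]
Together with \eqref{decoupling}, this proves \eqref{smallball} in finite dimension.

A general $F$ is a function of a sequence $(X_i)_{i\ge1}$ of independent standard Gaussians of the first chaos. For large $N$, let $F_N$ be $\E(F\mid X_1,\dots,X_N)$ divided by its standard deviation. Then $F_N$ lies in the third chaos and tends to $F$ in $L^2$, hence in $L^4$ by hypercontractivity. So $F_N$ satisfies the hypothesis for large $N$. Moreover $\E\|DF_N-DF\|^2=3\,\E((F_N-F)^2)\to0$. For $\epsilon'>\epsilon$ it follows that
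\[
\PP(\Gamma[F,F]\le\epsilon)\le\liminf_N\PP(\Gamma[F_N,F_N]\le\epsilon')\le(6\epsilon')^p,
\]
and we let $\epsilon'\downarrow\epsilon$. Finally, for $0<\theta<p$, \eqref{smallball} gives
\[
\E\left((6\,\Gamma[F,F])^{-\theta}\right)\le\int_0^\infty\min(1,u^{-p/\theta})\,du=\frac p{p-\theta}.\qedhere
\]
\end{proof}

\section{The case of an arbitrary Wiener chaos}

The proof of Poly's theorem is now complete. In this last section we check that the same steps work with a multilinear map in place of a bilinear one. We also choose the two scales closer to each other, which improves the dependence on $p$.

\begin{thm}\label{general}
Let $d\ge2$, $m=d-1$ and $p>0$. Let $F\in\Ker(\LL+d\,\I)$ have variance one and satisfy
\[
\kappa_4(F)<2^{-m-5}\,(1+m2^mp)^{-2m}.
\]
Then, for every $R$ in the sum of the chaoses of order less than $d$ and every $\epsilon>0$,
\[
\PP\left(\Gamma[F+R,F+R]\le\epsilon\right)\le(2C_d\,\epsilon)^p,\qquad\text{where }C_d=\frac{(2m)^m}{d!}.
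\]
\end{thm}

If a sequence $(F_n)$ in a fixed chaos converges in law to $\mathcal N(0,1)$, its moments converge by hypercontractivity. Theorem \ref{general} then gives $\limsup_n\E(\Gamma[F_n,F_n]^{-\theta})<\infty$ for every $\theta>0$. This is \cite[Theorem 3]{HMP}, from which the smooth convergence of densities is deduced there by integration by parts. That paper also allows lower order terms, provided they are bounded in $L^2$; here no bound on $R$ is needed. We do not revisit the multivariate statements of \cite{Poly,HMP}.

\begin{proof}\leavevmode

\step{Step 0: notation}

The approximation above, applied to both $F$ and $R$, reduces the statement to finite dimension. Write $F=I_d(a)/\sqrt{d!}$, where $I_d$ is the multiple Wiener integral and $a$ is a symmetric tensor on $\R^N$ of Euclidean norm one. Let
\[
B(x^1,\dots,x^m)_k=\sum_{i_1,\dots,i_m}a_{i_1\dots i_mk}\,x^1_{i_1}\cdots x^m_{i_m}.
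\]
The gradient $V(x)$ of the polynomial $F+R$ equals $\frac d{\sqrt{d!}}B(x,\dots,x)$ plus terms of degree less than $m$. For a standard Gaussian vector $W=(U^1,\dots,U^m)$ of $(\R^N)^m$, put $Q=|B(U^1,\dots,U^m)|^2$ and $g(\epsilon)=\PP(Q\le\epsilon)$.

\step{Step 1: replacing the gradient by $Q$}

Take independent standard Gaussian vectors $Y^l_0,Y^l_1$ for $1\le l\le m$, and set $X_\omega=m^{-1/2}\sum_lY^l_{\omega_l}$ for $\omega\in\{0,1\}^m$. By Cauchy--Schwarz, applied once for each $l$, the $2^m$ events $|V(X_\omega)|^2\le\epsilon$ occur together with probability at least $\PP(|V(X)|^2\le\epsilon)^{2^m}$. An $m$-fold difference annihilates polynomials of degree less than $m$, so
\[
\sum_\omega(-1)^{\omega_1+\dots+\omega_m}V(X_\omega)=\sqrt{d!}\;m^{-m/2}B(Y^1_0-Y^1_1,\dots,Y^m_0-Y^m_1).
\]
The squared norm of this vector has the law of $d!\,(2/m)^mQ$, and it is at most $4^m\epsilon$ when all the events occur. Hence
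\begin{equation}\label{decouplingd}
\PP\left(\Gamma[F+R,F+R]\le\epsilon\right)^{2^m}\le g(C_d\,\epsilon).
\end{equation}

\step{Step 2: bounding the variance of $Q$}

Let $a\otimes_ra$ denote the contraction of two copies of $a$ along $r$ indices. The fourth moment identity of Nualart and Peccati (\cite{NuPe}, see also \cite[Section 5.2]{NP}) gives, after discarding nonnegative terms,
\[
\kappa_4(F)\ge\sum_{r=1}^{m}\binom dr^2\|a\otimes_{d-r}a\|^2 .
\]
In the expansion of $Q$, write each factor $U^l_iU^l_j$ as $\delta_{ij}+(U^l_iU^l_j-\delta_{ij})$. This gives an orthogonal decomposition $Q=\sum_{J\subset\{1,\dots,m\}}Q_J$, with $Q_\emptyset=1$ and
\[
Q_J=\sum_{\mathbf i,\mathbf j\in\{1,\dots,N\}^J}(a\otimes_{d-|J|}a)_{\mathbf i\mathbf j}\prod_{l\in J}\left(U^l_{i_l}U^l_{j_l}-\delta_{i_lj_l}\right).
\]
The covariance of $U^l_iU^l_j$ and $U^l_{i'}U^l_{j'}$ is $\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}$. So $\E(Q_J^2)$ is a sum of $2^{|J|}$ scalar products between $a\otimes_{d-|J|}a$ and a copy of it with permuted indices. By Cauchy--Schwarz,
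\[
\Var(Q)\le\sum_{r=1}^m\binom mr2^r\|a\otimes_{d-r}a\|^2\le2^m\kappa_4(F).
\]

\step{Step 3: comparing two scales}

Let $0<t<1$ and $\lambda=(1-t)^m$. Realize $W$ as $\sqrt t\,S+\sqrt{1-t}\,T$, with $S,T$ independent and standard. Removing the shifts from the $m$ arguments of $B$ one at a time, as in \eqref{shift}, gives $\PP(Q\le\epsilon\mid S)\le g(\epsilon/\lambda)$. Expand $1-Q=\sum_{k=1}^{2m}h_k(W)$ in chaoses and set $H=\sum_kt^{-k/2}h_k$. Then $\E(H(S)\mid W)=1-Q$ and $\E(H(S)^2)\le t^{-2m}\Var(Q)$. The computation following \eqref{mehler} now yields
\begin{equation}\label{twoscalesd}
g(\epsilon)\le2t^{-m}\sqrt{\Var(Q)}\;g(\epsilon/\lambda)\qquad\text{for }0<\epsilon\le\tfrac12.
\end{equation}

\step{Step 4: iterating}

Choose $s=2^mp$ and $t=1/(1+ms)$. By Step 2 and the hypothesis,
\[
2t^{-m}\sqrt{\Var(Q)}\le2^{-3/2}\le e^{-1}\le\Big(1+\frac1{ms}\Big)^{-ms}=\lambda^s .
\]
If $k\ge0$ is the least integer with $\lambda^{-k}\epsilon>1/2$, then $k$ applications of \eqref{twoscalesd} give $g(\epsilon)\le\lambda^{ks}\le(2\epsilon)^s$. Inserting this in \eqref{decouplingd} finishes the proof.
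\end{proof}

\end{document}
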